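\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{\bf Symmetry and symmetry breaking of winding domain walls\\ in exchange-biased films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $360^\circ$ domain walls in exchange-biased ferromagnetic films as minimizers of the two-dimensional micromagnetic energy among in-plane magnetizations that are periodic along the wall. These walls carry no net magnetic charge and are usually assumed to be one-dimensional. We prove that this is exactly true for strong bias, for every orientation and every period. We then prove that it is false for weak bias. With $\Lambda$ the logarithm of the inverse bias strength, the least energy per unit length of a long wall normal to the bias is $4\pi/(\Lambda-\frac32\ln\Lambda+O(1))$, while for one-dimensional profiles it is $4\pi/(\Lambda-2\ln\Lambda+O(1))$. The lower value is reached by a zigzag, and the core of every minimizer has root mean square tilt of order $\Lambda^{-1/4}$. In particular, the analog of the Gibbons conjecture fails for this model in two dimensions. We obtain expansions of both energies that are uniform in the orientation, and we show that symmetry is also broken in uniaxial films.
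\end{abstract}

\section{Introduction}

A thin ferromagnetic film coupled to an antiferromagnetic layer has a single preferred magnetization direction, set by the exchange bias \cite{HS}. Such a film has only one kind of domain. Away from the edges, its domain walls are therefore \emph{winding walls}, across which the magnetization makes a full turn in the film plane. They are topologically protected as long as the magnetization stays in the plane, and they are observed in exchange-biased permalloy \cite{Cho}.

A basic question about any domain wall is whether it is one-dimensional. In thin films the question is difficult because the stray field energy is nonlocal and vectorial, so that neither the maximum principle nor the usual rearrangements apply. The known departures from one-dimensionality have two causes. Walls with a net charge form zigzags in order to lower their magnetostatic energy \cite{HS,KS}, and cross-tie walls lower their energy by means of vortices \cite{ARS}. For walls with neither net charge nor vortices, the evidence has favored one-dimensional profiles. DeSimone, Kn\"upfer and Otto proved that the straight N\'eel wall is optimal to the leading order among two-dimensional configurations \cite{DKO}; see also \cite{IO,CIM}. Winding walls have been analyzed within the one-dimensional ansatz by Muratov and Osipov \cite{MO}, Ignat and Kn\"upfer \cite{IK}, and Ignat and Moser \cite{IM17,IM19}. In narrow strips they have been treated in a limit in which the energy becomes local \cite{MMNS}.

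Lund, Muratov and Slastikov \cite{LMS} proved an exact symmetry result for exchange-biased films: the minimizing edge domain walls in a strip are one-dimensional for all values of the parameters. Their proof averages the magnetization along the strip and uses a convexity property that holds in the absence of winding. They single out winding configurations as a complication of the model. These are out of reach of the averaging argument, since the average of a winding wall need not wind.

In this paper we decide whether winding walls are one-dimensional in the two limits of the model of \cite{LMS}. For strong bias, which includes the thin film regime considered there, the straight wall is the unique minimizer for every orientation and every period (Theorem \ref{t:sym}). For weak bias we determine the minimal two-dimensional energy and the minimal one-dimensional energy, uniformly in the orientation (Theorem \ref{t:en}). They agree to the leading order, but they differ at the next order for walls that are nearly normal to the bias. For these orientations minimizers exist and are not one-dimensional (Theorem \ref{t:break}). The same effect rules out the optimality of the straight $360^\circ$ wall normal to the easy axis of a uniaxial film (Theorem \ref{t:uni}). To our knowledge, this is the first proof that a neutral, vortex-free wall in the thin film model can fail to be one-dimensional. The mechanism differs from that of charged zigzags: tilting the wall widens its logarithmic tails at almost no cost.

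Our lower bound for weak bias starts from the idea of \cite{DKO}, which is to test the magnetic charge against a potential that jumps across an integral curve of $m^\perp$. To go beyond the leading order, we use closed integral curves and build the potential from the distance to them. The key point is that the magnetic flux lost near such a curve is bounded \emph{quadratically} by $\nabla m$ (Lemma \ref{l:flux}). The flux in the tails is in turn controlled by the bias energy and the excess length of the curve. The upper bound combines logarithmic N\'eel profiles of the kind studied in \cite{Me,IM16} with the faceting construction for anisotropic interfaces \cite{He}. For strong bias we compare a configuration with its one-dimensional slices, using a Lipschitz approximation of the wall position to obtain estimates that do not depend on the period.

The model is set up in Sec.~\ref{s:model} and the results are stated in Sec.~\ref{s:res}. Theorem \ref{t:sym} is proved in Sec.~\ref{s:sym}, Theorem \ref{t:en} in Sec.~\ref{s:en}, and Theorems \ref{t:break} and \ref{t:uni} in Sec.~\ref{s:break}.

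\section{Model}\label{s:model}

\subsection{Energy of a periodic wall}

As in \cite[Sec.~2]{LMS}, an extended film of dimensionless thickness $\delta$, with bias of strength $h$ along a unit vector $e$, is described by $m:\R^2\to\mathbb S^1$ and the energy
\[
\frac12\int_{\R^2}\big(|\nabla m|^2+h|m-e|^2\big)\,dx+\frac{\delta}{8\pi}\int_{\R^2}\int_{\R^2}\frac{\dv m(x)\,\dv m(y)}{|x-y|}\,dx\,dy .
\]
We measure length in units of $\delta/(2h)$ and energy in units of $\delta^2/(8h)$. This leaves one parameter, the bias strength
\[
\eps:=4h/\delta^2 .
\]
The wall runs along the $x_1$-axis and has period $L$, so we work on $\Sigma:=(\R/L\Z)\times\R$. We write
\[
m=(-\sin\theta,\cos\theta),\qquad \tau:=(\cos\theta,\sin\theta),\qquad e=(-\sin\alpha,\cos\alpha).
\]
Thus $\alpha$ is the angle between the bias and the wall normal. Fix a smooth function $\zeta(x_2)$ equal to $0$ for $x_2\le-1$ and to $1$ for $x_2\ge1$. The configurations with winding number $N\in\Z$ form the class
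\[
\A_N:=\{\theta:\Sigma\to\R\ :\ \theta-\alpha-2\pi N\zeta\in H^1(\Sigma)\},
\]
and their energy per period is
\begin{equation}\label{E}
E_\eps(\theta):=\eps\int_\Sigma|\nabla\theta|^2dx+\int_\Sigma|m-e|^2dx+\|\dv m\|_{-1/2}^2 .
\end{equation}
Here $\|f\|_s$ is the $L^2$ norm of $(-\Delta)^{s/2}f$, and $\|f\|:=\|f\|_0$. We are interested in $N=1$. By reflections and the change of sign of $m$, it is enough to consider $\alpha\in[0,\frac\pi2]$. Since $m\to e$ on both sides, the wall has no net charge, whatever its orientation.

For $\theta=\theta(x_2)$ the last term in \eqref{E} equals $L\|m_2-\cos\alpha\|^2_{1/2}$, with the norm taken on $\R$. We define the two line tensions
\[
\sigma(\alpha,L):=\frac1L\inf_{\A_1}E_\eps,\qquad
\sigma_{1d}(\alpha):=\frac1L\inf\{E_\eps(\theta):\theta\in\A_1,\ \theta=\theta(x_2)\}.
\]
The second does not depend on $L$, and $\sigma\le\sigma_{1d}$.

\subsection{The stray field energy}

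We use the following consequences of Plancherel's identity. For $v\in H^1(\Sigma;\R^2)$ and $u\in H^1(\Sigma)$,
\begin{gather}
\|\dv v\|_{-1/2}^2\le\|v\|_{1/2}^2,\qquad \|\dv v\|_{-1/2}^2\le\|v\|\,\|\dv v\|,\label{interp}\\
\|\dv v\|_{-1/2}^2\ge2\int_\Sigma u\,\dv v\,dx-\|u\|_{1/2}^2,\label{dual}\\
\|u\|_{1/2}^2=\frac1{4\pi}\int_{\R^2}\frac{\|u(\cdot+y)-u\|^2}{|y|^3}\,dy .\label{gag}
\end{gather}
If $U$ and $B$ are compactly supported Lipschitz extensions of $u$ and $v$ to $\Sigma\times[0,\infty)$, with $B$ valued in $\R^2$ and $z$ the last variable, then
\begin{equation}\label{ext}
\|u\|^2_{1/2}\le\int|\nabla U|^2dx\,dz,\qquad
\|\dv v\|^2_{-1/2}\le\int\big(|\partial_zB|^2+|\nabla_x\cdot B|^2\big)dx\,dz .
\end{equation}
For the second bound, apply $|f(0)|^2/|k|\le\int_0^\infty(|f'|^2/|k|^2+|f|^2)\,dz$ to $f=k\cdot\hat B(k,z)$. The first bound also holds with $\R$ in place of $\Sigma$.

By \eqref{interp}, $E_\eps$ is continuous on $\A_N$ in the $H^1$ distance. We call $\theta\in\A_N$ \emph{regular} if $\theta-\alpha-2\pi N\zeta\in C_c^\infty(\Sigma)$. Regular configurations are dense.

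\subsection{Weak bias regime}

For $\eps\ll1$ we set $\Lambda:=|\ln\eps|$. The following formal computation explains the results and is not used in the proofs.

Across a straight wall whose normal makes an angle $\beta$ with $e$, the normal component of $m$ runs from $\cos\beta$ to $-1$, then to $1$, and back to $\cos\beta$. This gives two N\'eel cores with amplitudes $1\pm\cos\beta$. Each has a logarithmic tail extending from the core width $r\sim\eps\Lambda$ to some distance $w$, so the energy is about $2\pi(1+\cos^2\beta)/\ln(w/r)$. At distances of order $w$, the normal component differs from $\cos\beta$ by an amount of order $1/\Lambda$. The resulting bias energy density is of order $1/\Lambda$ when $\beta=0$, but only of order $1/(\Lambda\sin\beta)^2$ when $\sin^2\beta\gg1/\Lambda$. Optimizing in $w$ gives $w\sim\sin^2\beta+1/\Lambda$.

Now replace a wall normal to $e$ by a zigzag with facets tilted by $\pm\beta$. The length increases by the factor $1/\cos\beta$, and
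\[
\frac{1+\cos^2\beta}{\cos\beta}=2+\frac{(1-\cos\beta)^2}{\cos\beta}=2+O(\beta^4).
\]
The relative cost of the zigzag is thus only of order $\beta^4$, while the wider tails give a relative gain of order $\Lambda^{-1}\ln(1+\Lambda\beta^2)$. The best choice is $\beta\sim\Lambda^{-1/4}$.

\section{Statement of results}\label{s:res}

Throughout, $C$ denotes positive constants that are universal unless stated otherwise. We begin with strong bias.

\begin{theorem}\label{t:sym}
There exists $\eps_1>0$ such that for all $\eps\ge\eps_1$, $\alpha\in[0,\frac\pi2]$ and $L>0$ the energy $E_\eps$ has a minimizer over $\A_1$. This minimizer is independent of $x_1$ and is unique up to translations.
\end{theorem}

The threshold does not depend on $L$, so deformations of arbitrarily large wavelength and amplitude are covered. In the thin film regime of \cite[Sec.~2.4]{LMS} one has $h/\delta^2\to\infty$, so the theorem applies there.

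Our main result describes the opposite limit.

\begin{theorem}\label{t:en}
There exists $\eps_0>0$ such that for all $\eps\le\eps_0$, $\alpha\in[0,\frac\pi2]$ and $L\ge\Lambda^4$ we have
\begin{align}
\sigma_{1d}(\alpha)&=\frac{2\pi(1+\cos^2\alpha)}{\Lambda-\ln\Lambda+\ln(\sin^2\alpha+\Lambda^{-1})}+O\Big(\frac{1+\sin^2\alpha\,\ln\Lambda}{\Lambda^2}\Big),\label{s1}\\
\sigma(\alpha,L)&=\frac{2\pi(1+\cos^2\alpha)}{\Lambda-\ln\Lambda+\ln(\sin^2\alpha+\Lambda^{-1/2})}+O\Big(\frac{1+\sin^2\alpha\,\ln\Lambda}{\Lambda^2}\Big),\label{s2}
\end{align}
with universal constants in the error terms.
\end{theorem}

For $\alpha\gtrsim\Lambda^{-1/4}$ the straight wall is therefore optimal up to the stated error. For $\alpha\ll\Lambda^{-1/4}$ it is not optimal. In particular,
\[
\sigma_{1d}(0)=\frac{4\pi}{\Lambda-2\ln\Lambda+O(1)},\qquad
\sigma(0,L)=\frac{4\pi}{\Lambda-\frac32\ln\Lambda+O(1)} .
\]
The restriction on $L$ is needed only for the upper bound in \eqref{s2}.

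To describe the minimizers, we introduce some terminology. By a \emph{loop} we mean a smooth, simple, closed, noncontractible curve $\gamma\subset\Sigma$. We write $|\gamma|$ for its length, $n$ for its unit normal pointing into the upper component of $\Sigma\setminus\gamma$, and $T_s(\gamma)$ for its open $s$-neighborhood. A loop on which $m=n$ is a \emph{positive core} of $\theta$, and one on which $m=-n$ is a \emph{negative core}. For a straight wall, the negative core is the line $\{\theta=\pi\}$.

\begin{theorem}\label{t:break}
There exist $\eps_0,\kappa>0$ such that for all $\eps\le\eps_0$ the following holds.
\begin{enumerate}
\item[(i)] For all $\alpha$ and $L$, the energy $E_\eps$ has a minimizer over $\A_1$. Every minimizer is smooth, tends uniformly to $\alpha$ and $\alpha+2\pi$ as $x_2\to-\infty$ and $x_2\to+\infty$, respectively, and solves
\begin{equation}\label{EL}
\eps\Delta\theta=\sin(\theta-\alpha)+\tau\cdot\nabla(-\Delta)^{-1/2}\dv m .
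\end{equation}
\item[(ii)] If $\alpha\le\kappa\Lambda^{-1/4}$ and $L\ge\Lambda^4$, then no minimizer is one-dimensional.
\item[(iii)] If $\alpha=0$ and $L\ge\Lambda^4$, then every minimizer has a negative core. With $w=\kappa\Lambda^{-1/2}$, each of its negative cores $\gamma$ satisfies
\begin{equation}\label{len}
(1+\kappa\Lambda^{-1/2})L\le\frac{|T_w(\gamma)|}{2w}\le|\gamma|\le(1+C\Lambda^{-1/2})L .
\end{equation}
\end{enumerate}
\end{theorem}

Since $\int_\gamma|n-e_2|^2ds=2(|\gamma|-L)$, the root mean square tilt of the core is of order $\Lambda^{-1/4}$. The first inequality in \eqref{len} shows that the excess length is not due to microscopic roughness: it is still visible at a resolution of order $\Lambda^{-1/2}$.

For the Allen--Cahn equation and its fractional version, bounded solutions that converge uniformly to the two wells as one coordinate tends to $\pm\infty$ are one-dimensional \cite{BHM,FV}. This is the Gibbons conjecture. By (i) and (ii), the corresponding statement for \eqref{EL} is false in the plane, even for solutions that minimize the energy in a periodic class.

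Finally, symmetry breaking does not depend on the precise form of the bias energy. Let $\alpha=0$, and let $E^W_\eps$ be the energy \eqref{E} with $|m-e_2|^2$ replaced by a continuous function $W(m)$. We denote the associated line tensions by $\sigma^W(L)$ and $\sigma^W_{1d}$.

\begin{theorem}\label{t:uni}
Let $K^{-1}m_1^2\le W(m)\le K|m-e_2|^2$ for some $K\ge1$. Then for all $\eps$ sufficiently small, depending on $K$, and all $L\ge\Lambda^4$,
\[
\sigma^W(L)\le\sigma^W_{1d}-\frac{\pi\ln\Lambda}{\Lambda^2}.
\]
\end{theorem}

This covers the uniaxial anisotropy $W=m_1^2$ considered in \cite{MO}, with or without a bias along the easy axis.

We do not treat intermediate values of $\eps$. We also do not prove that the minimizers in Theorem \ref{t:break} are piecewise straight. What we prove is that a zigzag attains their energy up to $O(L\Lambda^{-2})$ and has the same order of tilt.

\section{Proof of Theorem \ref{t:sym}}\label{s:sym}

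We rescale lengths by $\sqrt\eps$, keep the letter $L$ for the new period, and set $\nu:=\eps^{-1/2}$ and $v:=m-e$. The energy becomes a multiple of
\[
G(\theta):=\int_\Sigma\big(|\nabla\theta|^2+|v|^2\big)dx+\nu\|\dv v\|^2_{-1/2}.
\]
Its one-dimensional version, defined on $\mathcal X:=\alpha+2\pi\zeta+H^1(\R)$, is
\[
g_\nu(\theta):=\int_\R\Big(|\theta'|^2+4\sin^2\frac{\theta-\alpha}2\Big)ds+\nu\|v_2\|^2_{1/2}.
\]
We define the position of a profile $\theta\in\mathcal X$ by
\[
\xi(\theta):=\int_\R\big(\mathbf 1_{s>0}-\Gamma(\theta-\alpha)\big)ds,\qquad \Gamma(t):=\frac{t-\sin t}{2\pi}.
\]
This is a smooth function on $\mathcal X$, and
\begin{equation}\label{xi}
\xi(\theta(\cdot-t))=\xi(\theta)+t,\qquad D\xi(\theta)\psi=-\frac1{4\pi}\int_\R|v|^2\psi\,ds .
\end{equation}

\begin{lemma}\label{l:coer}
For all sufficiently small $\nu$ and all $\alpha$ there is $\Theta\in\mathcal X$ with $\xi(\Theta)=0$ and $g_\nu(\Theta)\le C$ such that, if $V$ denotes the corresponding $m-e$,
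\[
\|v-V(\cdot-\xi(\theta))\|^2\le C\big(g_\nu(\theta)-g_\nu(\Theta)\big)\qquad\text{for all }\theta\in\mathcal X .
\]
\end{lemma}

\begin{proof}
By \eqref{xi} we may assume $\xi(\theta)=0$. We have
\[
g_0(\theta)-16=\int_\R\Big(\theta'-2\Big|\sin\frac{\theta-\alpha}2\Big|\Big)^2ds ,
\]
so $g_0$ is minimized by $\Theta_0(s):=\alpha+4\arctan(\exp s)$, and $\xi(\Theta_0)=0$. The Hessian of $g_0$ at $\Theta_0$ is given by the operator $-d^2/ds^2+1-2\,\mathrm{sech}^2s$. It is nonnegative, its essential spectrum is $[1,\infty)$, and its kernel is spanned by $\Theta_0'$. Since $D\xi(\Theta_0)\Theta_0'=-1$, it is coercive in $H^1$ on the kernel of $D\xi(\Theta_0)$.

Near $\Theta_0$ the set $\{\xi=0\}$ is a smooth graph over this kernel. In this chart $g_0$ is uniformly convex on a small closed ball $\mathcal B$. Since $H^1(\R)$ is an algebra, $\theta\mapsto\|v_2\|_{1/2}^2$ is bounded in $C^2(\mathcal B)$, uniformly in $\alpha$. Hence $g_\nu$ is uniformly convex on $\mathcal B$ for small $\nu$. Its minimizer $\Theta$ over $\mathcal B$ satisfies $g_\nu(\Theta)\le16+C\nu$, and the claimed inequality holds on $\mathcal B$.

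Next we show that $g_0\ge16+c_0$ on $\{\xi=0\}\setminus\mathcal B$ for some $c_0>0$. Suppose that $g_0(\theta_j)\to16$, and translate so that $\theta_j(0)=\alpha+\pi$. The identity above and Gronwall's inequality give $\theta_j\to\Theta_0$ in $H^1_{loc}$. The energy of $\theta_j$ outside a large interval is then small. This keeps $\theta_j$ near $\alpha$ and $\alpha+2\pi$ on the two remaining half-lines, where the energy therefore controls the $H^1$ distance to these constants. Thus $\theta_j-\Theta_0\to0$ in $H^1(\R)$ and $\xi(\theta_j)\to0$, which proves the claim.

On $\{\xi=0\}\setminus\mathcal B$ and for small $\nu$, we conclude that $g_\nu(\theta)-g_\nu(\Theta)\ge g_0(\theta)-16-C\nu\ge g_0(\theta)/C$. Since $\|v-V\|^2\le Cg_0(\theta)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Let $\theta\in\A_1$ be regular, and set
\[
y(x_1):=g_\nu(\theta(x_1,\cdot))-g_\nu(\Theta)\ge0,\qquad q(x_1):=\int_\R|\partial_1\theta|^2dx_2,\qquad \mathcal D:=\int_0^L(y+q)\,dx_1 .
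\]
Then
\begin{equation}\label{split}
G(\theta)-Lg_\nu(\Theta)=\mathcal D+\nu Q,\qquad Q:=\|\dv v\|^2_{-1/2}-\int_0^L\|v_2(x_1,\cdot)\|^2_{1/2}\,dx_1 .
\end{equation}
We will show that $Q\ge-C\mathcal D$, with $C$ independent of $L$.

\step{Step 1: A Lipschitz wall position.} Let $\xi(x_1):=\xi(\theta(x_1,\cdot))$. By \eqref{xi} and the bound $\|v(x_1,\cdot)\|^2\le C+y$, we have $|\xi'|^2\le C(1+y)q$. Distinguishing the cases $y\le1$ and $y>1$ gives
\[
\min(|\xi'|^2,|\xi'|)\le C(y+q).
\]
Define the periodic $2$-Lipschitz function $\eta(t):=\min_{t'\in\R}(\xi(t')+2|t-t'|)\le\xi(t)$. On a component $(a,b)$ of $\{\eta<\xi\}$ we have
\[
\eta(t)=\min\{\xi(a)+2(t-a),\ \xi(b)+2(b-t)\}.
\]
Hence $\int_a^b|\xi'|\ge2(b-a)$, that is, $b-a\le\int_a^b(|\xi'|-1)_+$. On $\{\eta=\xi\}$ we have $\eta'=\xi'$ and $|\xi'|\le2$ almost everywhere. Therefore
\[
\int_0^L|\eta'|^2dx_1+|\{\eta\ne\xi\}\cap(0,L)|\le C\mathcal D .
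\]
Put $\widetilde V(x):=V(x_2-\eta(x_1))$ and $u:=v-\widetilde V$. The quantity $\|u(x_1,\cdot)\|^2$ is at most $Cy$ where $\eta=\xi$, by Lemma \ref{l:coer}, and at most $C(1+y)$ elsewhere. Consequently,
\begin{equation}\label{rem}
\|u\|^2+\|\partial_1u\|^2+\|\partial_1\widetilde V\|^2\le C\mathcal D .
\end{equation}

\step{Step 2: The stray field.} In Fourier variables, use the inequality $|A|^2/|k|\ge2\,\mathrm{Re}(A\bar B)-|k||B|^2$ with $A=k\cdot\hat v$ and $B=\mathrm{sgn}(k_2)\hat v_2$. Since $|k|-|k_2|\le k_1^2/|k|$, this yields
\[
Q\ge2\int_\Sigma Hv_2\,\partial_1v_1\,dx-\|\partial_1v_2\|^2_{-1/2},
\]
where $H$ is the multiplier $i\,\mathrm{sgn}(k_2)$. After an integration by parts, the first integral equals
\[
\int_\Sigma H\widetilde V_2\,\partial_1\widetilde V_1\,dx-\int_\Sigma(H\partial_1\widetilde V_2)\,u_1\,dx+\int_\Sigma Hu_2\,\partial_1v_1\,dx .
\]
The first term is a constant multiple of $\int_0^L\eta'\,dx_1=0$. The other two are $O(\mathcal D)$ by \eqref{rem}.

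It remains to bound $\|\partial_1v_2\|_{-1/2}$. We have $\|\partial_1u\|^2_{-1/2}\le\|u\|\,\|\partial_1u\|\le C\mathcal D$. Moreover, $\partial_1\widetilde V=-\partial_2(\eta'\widetilde V)$ and $k_2^2/|k|\le|k_2|$, so
\[
\|\partial_1\widetilde V\|^2_{-1/2}\le\|V\|^2_{1/2}\int_0^L|\eta'|^2dx_1\le C\mathcal D .
\]
Thus $Q\ge-C\mathcal D$.

For small $\nu$, \eqref{split} now gives $G(\theta)-Lg_\nu(\Theta)\ge\frac12\mathcal D$. By density this holds on all of $\A_1$. So $\Theta(x_2)$ is a minimizer, and every minimizer has $\mathcal D=0$. By Lemma \ref{l:coer}, every minimizer is then a translate of $\Theta(x_2)$.
\end{proof}

\section{Proof of Theorem \ref{t:en}}\label{s:en}

From now on $\eps$ is small and $c:=\cos\alpha$.

\paragraph{Cores.} We first show that winding forces the presence of cores. The existence of closed orbits under a topological condition of this type goes back to Kneser \cite{Kn}. We give a direct proof of the statement we need.

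\begin{lemma}\label{l:core}
Every regular $\theta\in\A_N$ with $N\ne0$ has a positive and a negative core.
\end{lemma}

\begin{proof}
Let $\tau=(\cos\alpha,\sin\alpha)$ for $|x_2|\ge R$. If $\alpha=0$, a distant horizontal line is a positive core, and below we only consider the lower sign.

Let $\phi_t$ be the flow of $\tau$ lifted to $\R^2$. Since $\tau$ has no zeros, it has no closed orbits in the plane. Hence the fields $F_t(x):=(\phi_t(x)-x)/t$, with $F_0:=\tau$, have no zeros. They depend continuously on $t\ge0$ and equal $(\cos\alpha,\sin\alpha)$ for $|x_2|\ge R+t$. By homotopy invariance, $F_t$ winds $N$ times along a vertical line. So for each $t$ there is $x^t$ such that $F_t(x^t)$ is a positive multiple of $\pm e_1$.

The orbit from $x^t$ to $\phi_t(x^t)$ stays in $\{|x_2|\le R\}$. For $\alpha>0$ this holds because its endpoints have the same height, while the height increases strictly along the flow in $\{|x_2|\ge R\}$. For $\alpha=0$ it holds because that region consists of horizontal orbits directed along $e_1$. Along a sequence $t\to\infty$, the time averages over these orbits converge to an invariant probability measure $\mu$ on $\Sigma\cap\{|x_2|\le R\}$ with
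\[
\pm\int\tau_1\,d\mu\ge0 .
\]
The cylinder embeds in the plane, so by Poincar\'e recurrence and the Poincar\'e--Bendixson theorem, $\mu$-almost every point lies on a closed orbit $\gamma$. This orbit is noncontractible because $\tau$ has no zeros. It is therefore a loop, on which either $m=n$ or $m=-n$. Since $\tau_1=m_2$ and $\int_\gamma n_2\,ds=L$, the mean of $\tau_1$ over $\gamma$ is $L/|\gamma|$ in the first case and $-L/|\gamma|$ in the second. By the ergodic theorem and the sign of $\int\tau_1\,d\mu$, some closed orbit satisfies $m=\pm n$.
\end{proof}

For a loop $\gamma$, let $d$ be the signed distance to $\gamma$, positive above it. Then $|\nabla d|=1$ almost everywhere. For all $s>0$,
\begin{equation}\label{tube}
\int_{T_s}\nabla d\,dx=2sL\,e_2,\qquad |T_s|\le2s|\gamma| .
\end{equation}
The identity follows by integrating the gradient of $\Pi(d/s)$, where $\Pi(t):=\max(-1,\min(t,1))$. For the inequality, recall that the $s$-neighborhood of a planar arc of length $\ell$ has area at most $2s\ell+\pi s^2$ \cite{Ho}. (For a polygonal arc, each new segment adds at most $2s$ times its length.) Apply this to $j$ periods of the lift of $\gamma$, divide by $j$, and let $j\to\infty$.

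The next lemma is the main estimate near a core. The bound $|\dv m|\le|\nabla\theta|$ alone would only give an error that is linear in $\nabla\theta$, which is not accurate enough.

\begin{lemma}\label{l:flux}
Let $\theta$ be smooth and let $\gamma$ be a negative core. Then for all $r>0$,
\[
-\frac1r\int_{T_r}m\cdot\nabla d\,dx\ge2|\gamma|-2r\int_{T_r}|\nabla\theta|^2dx .
\]
\end{lemma}

\begin{proof}
Let $f(s):=\mathrm{sgn}(s)(1-|s|/r)_+$ and $I:=\int_\Sigma f(d)\,\dv m\,dx$. Integrating by parts on each side of $\gamma$, and then using \eqref{tube}, we get
\begin{equation}\label{I}
I=2|\gamma|+\frac1r\int_{T_r}m\cdot\nabla d\,dx\ge\frac1r\int_{T_r}(1+m\cdot\nabla d)\,dx=\frac1{2r}\int_{T_r}|m+\nabla d|^2dx .
\end{equation}
Let $J$ be the clockwise rotation by $\frac\pi2$, so that $\dv m=-\nabla\theta\cdot Jm$. The field $f(d)J\nabla d$ has compact support. It is divergence-free, being the rotated gradient of a Lipschitz function of $d$. Hence it is orthogonal to $\nabla\theta$, and by \eqref{I},
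\[
I=-\int_{T_r}f(d)\,\nabla\theta\cdot J(m+\nabla d)\,dx\le\Big(2rI\int_{T_r}|\nabla\theta|^2dx\Big)^{1/2}.
\]
Thus $I\le2r\int_{T_r}|\nabla\theta|^2dx$. By the equality in \eqref{I}, this is the claim.
\end{proof}

\paragraph{Test potentials.} For $0<r<w$ and a loop $\gamma$, define $u_\gamma:=\Pi(d/r)-\Pi(d/w)$.

\begin{lemma}\label{l:pot}
We have $\|u_\gamma\|_{1/2}^2\le|\gamma|\big(\frac4\pi\ln\frac wr+5\big)$. If $\gamma$ and $\tilde\gamma$ are disjoint loops, then
\[
\langle u_\gamma,u_{\tilde\gamma}\rangle_{1/2}\ge-C(|\gamma|+|\tilde\gamma|).
\]
\end{lemma}

\begin{proof}
With $\rho=\sqrt{s^2+z^2}$, let
\[
U(s,z):=\big(\Pi(\rho/r)-\Pi(\rho/w)\big)\,\frac2\pi\arcsin\frac s\rho .
\]
Then $U(d(x),z)$ extends $u_\gamma$. We have $|\nabla U|^2\le\Phi(\rho)$, where $\Phi$ equals $2/r^2$ on $(0,r)$, equals $w^{-2}+4/(\pi\rho)^2$ on $(r,w)$, and vanishes beyond $w$. Since $\Phi$ is nonincreasing, \eqref{ext}, \eqref{tube} and the layer cake formula give
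\[
\|u_\gamma\|_{1/2}^2\le|\gamma|\int_0^\infty\!\!\int_\R\Phi(\rho)\,ds\,dz\le|\gamma|\Big(\frac4\pi\ln\frac wr+\frac{3\pi}2\Big).
\]

For the second claim, assume that $\tilde\gamma$ lies above $\gamma$, so that $d\ge\tilde d$. Write $u=u_\gamma=f-g$ with $f=\Pi(d/r)$ and $g=\Pi(d/w)$, and likewise $\tilde u=\tilde f-\tilde g$. Let $\ell:=|\gamma|+|\tilde\gamma|$ and $\delta_yu:=u(\cdot+y)-u$. We use the polarized form of \eqref{gag}.

Since $|u|\le1$ and $\|\tilde u\|_{L^1}\le2w\ell$, the region $|y|>w$ contributes $O(\ell)$. For $|y|<w$ we write
\[
\delta_yu\,\delta_y\tilde u=\delta_yf\,\delta_y\tilde f-\delta_yf\,\delta_y\tilde g-\delta_yg\,\delta_y\tilde u .
\]
Here $|\delta_yg|$ and $|\delta_y\tilde g|$ are at most $|y|/w$. By \eqref{tube}, the $L^1$ norms of $\delta_yf$ and $\delta_y\tilde u$ are at most $4\ell|y|$. So the last two terms also contribute $O(\ell)$.

Suppose that the first term is negative for some pair of points. Label them so that $f(x)>f(x')$ and $\tilde f(x)<\tilde f(x')$. Then $-1<\tilde f(x')\le f(x')<1$, so $x'\in T_r(\gamma)$. The negative part of the first term therefore contributes at most
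\[
C|T_r(\gamma)|\int_{\R^2}\frac{\min(1,|y|^2/r^2)}{|y|^3}\,dy\le C\ell .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:low}
Let $\theta\in\A_N$ be smooth, with a positive core $\gamma_+$ and a negative core $\gamma_-$. Let $8\pi/\Lambda\le w\le16\pi$ and $M:=\Lambda-\ln\Lambda+\ln(16\pi w)$. Define $a_\pm\ge\hat a_\pm\ge0$ by
\[
|\gamma_\pm|=(1+a_\pm)L,\qquad |T_w(\gamma_\pm)|=2w(1+\hat a_\pm)L .
\]
Then
\begin{equation}\label{low}
\frac{E_\eps(\theta)}L\ge\sum_\pm\left\{\frac\pi M\Big((1\mp c)^2+\frac{a_\pm^2}{1+a_\pm}\Big)-\frac C{\Lambda^2}\Big(1+a_\pm+\frac{\hat a_\pm+1-c}w\Big)\right\}.
\end{equation}
If only a negative core is given, the same holds with the terms for $\gamma_+$ omitted.
\end{lemma}

\begin{proof}
The inequalities $a_\pm\ge\hat a_\pm\ge0$ follow from \eqref{tube}. Let $r:=\eps\Lambda/(16\pi)$, so that $M=\ln(w/r)\ge\Lambda/2$. Put
\[
X:=\|\nabla\theta\|^2,\qquad Z:=\|m-e\|^2,\qquad A_\pm:=\hat a_\pm+1-c .
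\]
For either core, \eqref{tube} gives
\[
\int_{T_w}e\cdot\nabla d\,dx=2wLc,\qquad\int_{T_w}|\nabla d-e|^2dx=4wLA_\pm .
\]
Since $(m-e)\cdot e=-\frac12|m-e|^2$, we also have
\[
|(m-e)\cdot\nabla d|\le\tfrac12|m-e|^2+|m-e|\,|\nabla d-e| .
\]
Now $\int_\Sigma u_\gamma\dv m=-\frac1r\int_{T_r}m\cdot\nabla d+\frac1w\int_{T_w}m\cdot\nabla d$. Apply Lemma \ref{l:flux} to $\theta$ and $\gamma_-$, and to $\theta+\pi$ and $\gamma_+$. Together with the preceding formulas, this yields
\begin{equation}\label{charge}
\mp\int_\Sigma u_{\gamma_\pm}\dv m\,dx\ge2L(1+a_\pm\mp c)-2rX-\frac Z{2w}-2\Big(\frac{ZLA_\pm}w\Big)^{1/2}.
\end{equation}

The two cores are distinct orbits of $\tau$, so they are disjoint. We use \eqref{dual} with $u=t_-u_{\gamma_-}-t_+u_{\gamma_+}$, where
\[
t_\pm:=\frac{\pi(1+a_\pm\mp c)}{2M(1+a_\pm)}\in[0,t],\qquad t:=\frac{2\pi}\Lambda .
\]
The three error terms in \eqref{charge} are absorbed by the local energy $\eps X+Z$, because
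\[
8trX=\eps X,\qquad\frac{2tZ}w\le\frac Z2,\qquad4t\Big(\frac{ZLA_\pm}w\Big)^{1/2}\le\frac Z4+\frac{16t^2LA_\pm}w .
\]
With Lemma \ref{l:pot} we obtain
\[
\frac{E_\eps(\theta)}L\ge\sum_\pm\left\{4t_\pm(1+a_\pm\mp c)-\frac4\pi t_\pm^2(1+a_\pm)M-Ct^2\Big(1+a_\pm+\frac{A_\pm}w\Big)\right\}.
\]
The first two terms add up to $\pi/M$ times
\[
\frac{(1+a_\pm\mp c)^2}{1+a_\pm}=(1\mp c)^2+\frac{a_\pm(\sin^2\alpha+a_\pm)}{1+a_\pm},
\]
which proves \eqref{low}. If only $\gamma_-$ is given, take $t_+=0$.
\end{proof}

\paragraph{A straight wall.} We next construct the profile used in both upper bounds.

\begin{lemma}\label{l:prof}
Let $w:=\sin^2\alpha+\Lambda^{-1}$. There is a Lipschitz function $\vartheta:\R\to[0,3\pi]$, equal to $\alpha$ on $(-\infty,-w]$ and to $\alpha+2\pi$ on $[w,\infty)$, such that
\begin{equation}\label{loc}
\int_\R|\vartheta'|\,ds\le C,\qquad\int_\R\big(\eps|\vartheta'|^2+|m-e|^2\big)ds\le\frac C{\Lambda^2}.
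\end{equation}
Moreover, $\cos\vartheta-c$ has a Lipschitz extension $P(s,z)$ to the upper half-plane, supported in the half-disk of radius $w$, with $|P|\le2$ and
\begin{equation}\label{P}
\int|\nabla P|^2ds\,dz\le\frac{2\pi(1+c^2)}{\Lambda-\ln\Lambda+\ln w}+C\,\frac{1+\sin^2\alpha\,\ln\Lambda}{\Lambda^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r:=\eps\Lambda$. For $b>2r$ define
\[
\omega_b(\rho):=\min\Big\{\frac{\rho^2}{r^2},\,1,\,2\Big(1-\frac\rho b\Big)_+\Big\},\qquad M_b:=\int_0^\infty\frac{\omega_b(t)}t\,dt,\qquad g_b(\rho):=\frac1{M_b}\int_\rho^\infty\frac{\omega_b(t)}t\,dt .
\]
Then $M_b=\ln(b/r)+O(1)$, and $g_b$ decreases from $1$ to $0$ on $[0,b]$. Since $\omega_b\le1$,
\begin{equation}\label{g}
|g_b'|\le\frac1{M_b\rho},\qquad g_b\le\frac{\ln_+(b/\rho)}{M_b},\qquad\pi\int_0^\infty|g_b'|^2\rho\,d\rho\le\frac\pi{M_b}.
\end{equation}
We also have $2M_b(1-g_b)\ge\min(\rho^2/r^2,1)$, and $M_bg_b\ge(1-\max(\rho/b,\frac12))^2$ for $\rho<b$. Hence $\varphi_b:=2\arcsin\sqrt{g_b}$ satisfies
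\begin{equation}\label{phi}
|\varphi_b'|^2=\frac{|g_b'|^2}{g_b}+\frac{|g_b'|^2}{1-g_b}\le\frac C{M_b\max(\rho,r)^2}.
\end{equation}

We place the negative core at $s=0$ and the positive core at $s=D:=\Lambda^{-3}$. Set
\[
p_0:=c-(1+c)g_w(|(s,z)|),\qquad\psi:=g_{D/2}(|(s-D,z)|),\qquad p:=p_0+(1-p_0)\psi,
\]
and $P:=p-c$. Then $|p|\le1$, $p(0,0)=-1$ and $p(D,0)=1$. On the axis $z=0$, let $\vartheta$ equal $\arccos p$ for $s\le0$, $2\pi-\arccos p$ for $0\le s\le D$, and $2\pi+\arccos p$ for $s\ge D$.

We have $M_w=\Lambda-\ln\Lambda+\ln w+O(1)$ and $M_{D/2}=\Lambda+O(\ln\Lambda)$. By \eqref{g}, on the support of $\psi$,
\[
0\le1-p_0\le1-c+\frac{C\ln\Lambda}\Lambda,\qquad|\nabla p_0|\le\frac C{\Lambda D},
\]
and $\int|\nabla\psi|\,ds\,dz\le CD/\Lambda$. Since $\nabla P=(1-\psi)\nabla p_0+(1-p_0)\nabla\psi$, it follows that
\[
\int|\nabla P|^2ds\,dz\le\frac{\pi(1+c)^2}{M_w}+\frac{\pi(1-c+C\Lambda^{-1}\ln\Lambda)^2}{M_{D/2}}+\frac C{\Lambda^2}.
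\]
This gives \eqref{P}, because $1-c\le\sin^2\alpha$.

For the exchange energy, note that $1-p_0^2\ge(1+c)^2g_w(1-g_w)$ and $1-p=(1-p_0)(1-\psi)$. On the support of $\psi$ we also have $1+p\ge1+p_0\ge\frac12$. Therefore
\[
|\vartheta'(s)|\le|\varphi_w'(|s|)|+2|\varphi_{D/2}'(|s-D|)| .
\]
The monotonicity of $\varphi_b$ gives the first bound in \eqref{loc}, and \eqref{phi} gives $\eps\int|\vartheta'|^2\le C\eps/(r\Lambda)=C/\Lambda^2$.

Finally, the interval $[0,2D]$ contributes at most $8D$ to the bias energy. Outside it, $\vartheta$ equals $\vartheta_0:=\arccos p_0\in[\alpha,\pi]$ modulo $2\pi$, and
\[
(1+c)g_w=\cos\alpha-\cos\vartheta_0=|m-e|\sin\frac{\vartheta_0+\alpha}2\ge\frac{|m-e|}C\max(|m-e|,\sin\alpha).
\]
So $|m-e|^2\le C\min(g_w,\,g_w^2/\sin^2\alpha)$ there. By \eqref{g}, the integral of this is at most
\[
C\min\Big(\frac w\Lambda,\ \frac w{\Lambda^2\sin^2\alpha}\Big)\le\frac C{\Lambda^2}.\qedhere
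\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:en}]
Note that an $O(1)$ change in the denominators of \eqref{s1} and \eqref{s2} can be absorbed into the error terms.

\step{Step 1: Lower bounds.} By density it is enough to consider regular $\theta$. If $\theta=\theta(x_2)$, there are horizontal cores of both signs, for which $a_\pm=\hat a_\pm=0$. Lemma \ref{l:low} with $w=8\pi(\sin^2\alpha+\Lambda^{-1})$ then gives the lower bound in \eqref{s1}.

In general we use Lemma \ref{l:core} and take $w=\sin^2\alpha+\Lambda^{-1/2}$. Then $(1-c)/w\le1$ and $a_\pm+\hat a_\pm/w\le2\Lambda^{1/2}a_\pm$. For large $\Lambda$ and all $a\ge0$,
\[
\frac{2Ca}{\Lambda^{3/2}}\le\frac1{2\Lambda}\,\frac{a^2}{1+a}+\frac{C'}{\Lambda^2},
\]
as one sees by treating $a\le1$ and $a>1$ separately. Since $\Lambda/2\le M\le2\Lambda$, we obtain from \eqref{low}
\begin{equation}\label{low2}
\frac{E_\eps(\theta)}L\ge\sum_\pm\left\{\frac{\pi(1\mp c)^2}{\Lambda-\ln\Lambda+\ln(\sin^2\alpha+\Lambda^{-1/2})}+\frac{a_\pm^2}{\Lambda(1+a_\pm)}\right\}-\frac C{\Lambda^2}.
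\end{equation}
This proves the lower bound in \eqref{s2}. In fact, that bound holds for the infimum over every $\A_N$ with $N\ne0$ and for every $L>0$.

\step{Step 2: Straight competitors.} Lemma \ref{l:prof} and \eqref{ext} give the upper bound in \eqref{s1}. Let $\beta:=\Lambda^{-1/4}$. For $\alpha>\beta/2$, the denominators in \eqref{s1} and \eqref{s2} differ by $O(1)$, so the upper bound in \eqref{s2} follows as well.

\step{Step 3: The zigzag.} Let $\alpha\le\beta/2$. Take an $L$-periodic polygonal graph with two segments per period, whose unit tangents $\mathbf t_1,\mathbf t_2$ make the angles $\alpha-\beta<0$ and $\alpha+\beta>0$ with $e_1$. Let $n_j$ be their upward normals and $\ell_j$ their lengths. Both segments have horizontal extent at least $L/5$. Projecting $\ell_1\mathbf t_1+\ell_2\mathbf t_2=Le_1$ onto $(\cos\alpha,\sin\alpha)$ gives
\[
\ell_1+\ell_2=\frac{L\cos\alpha}{\cos\beta}.
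\]

Let $\vartheta$ and $P$ be given by Lemma \ref{l:prof} for the angle $\beta$. Let $s_j(x)$ be the signed distance to the line containing the $j$-th segment, and set
\[
\theta^1:=\alpha-\beta+\vartheta(s_1),\qquad\theta^2:=\alpha+\beta+2\pi-\vartheta(-s_2).
\]
Each $\theta^j$ equals $\alpha$ for $s_j\le-1$ and $\alpha+2\pi$ for $s_j\ge1$. Take a smooth periodic partition of unity $\chi_1(x_1)+\chi_2(x_1)=1$ with $|\chi_j'|\le C$, such that $\chi_j=1$ over the $j$-th segment except within horizontal distance $1$ of the two corners. Define
\[
\theta:=\chi_1\theta^1+\chi_2\theta^2\in\A_1 .
\]
Let $\mathcal Q$ be the union of the two $2\times6$ rectangles centered at the corners. Outside $\mathcal Q$, the function $\theta$ agrees with each $\theta^j$ for which $\chi_j\ne0$. In $\mathcal Q$ we have $|\nabla\theta|\le C(1+|\nabla\theta^1|+|\nabla\theta^2|)$. By \eqref{loc} and $L\ge\Lambda^4$,
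\begin{equation}\label{zloc}
\int_\Sigma\big(\eps|\nabla\theta|^2+|m-e|^2\big)dx\le\frac{CL}{\Lambda^2}+C\le\frac{CL}{\Lambda^2}.
\end{equation}

To estimate the stray field, let $m^j$ be the magnetization with angle $\theta^j$. Write $m^j-e=p_jn_j+q_j\mathbf t_j$ and split
\[
m-e=v^{\rm n}+v^{\rm t}+v^{\rm c},\qquad v^{\rm n}:=\sum_j\chi_jp_jn_j,\qquad v^{\rm t}:=\sum_j\chi_jq_j\mathbf t_j .
\]

The field $v^{\rm n}$ has the extension $B=\chi_1P(s_1,z)n_1+\chi_2P(-s_2,z)n_2$. Away from $\mathcal Q\times(0,1)$, the integrand in the second bound of \eqref{ext} is $|\nabla P|^2$, evaluated in the coordinates of the relevant segment. The set $\mathcal Q\times(0,1)$ contributes $O(1)$. Now use \eqref{P} for the angle $\beta$, together with
\[
\frac{1+\cos^2\beta}{\cos\beta}=2+O(\Lambda^{-1}),\qquad\sin^2\beta\,\ln\Lambda\le1,\qquad2\cos\alpha\le1+c^2 .
\]
The result is
\begin{equation}\label{main}
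\|\dv v^{\rm n}\|^2_{-1/2}\le(\ell_1+\ell_2)\int|\nabla P|^2ds\,dz+C\le\frac{2\pi(1+c^2)L}{\Lambda-\frac32\ln\Lambda}+\frac{CL}{\Lambda^2}.
\end{equation}

Since $q_j$ is constant in the direction $\mathbf t_j$, the function $\dv v^{\rm t}$ is bounded and supported in $\mathcal Q$. By \eqref{loc} we have $\|v^{\rm t}\|^2\le CL/\Lambda^2$. So \eqref{interp} gives
\[
\|\dv v^{\rm t}\|^2_{-1/2}\le\frac{C\sqrt L}\Lambda\le\frac{CL}{\Lambda^3}.
\]

The remainder $v^{\rm c}$ is bounded and supported in $\mathcal Q$. By \eqref{loc}, $\|\nabla v^{\rm c}\|_{L^1}\le C$ and $\|\nabla v^{\rm c}\|^2\le C/\eps$. Hence $\|\delta_yv^{\rm c}\|^2\le C\min(|y|^2/\eps,|y|,1)$. Then \eqref{interp} and \eqref{gag} give
\[
\|\dv v^{\rm c}\|^2_{-1/2}\le C\Lambda\le\frac{CL}{\Lambda^3}.
\]

The right-hand side of \eqref{main} is $O(L/\Lambda)$. By the triangle inequality, \eqref{main} therefore holds with $m$ in place of $v^{\rm n}$ and a larger constant. Finally, $\ln(\sin^2\alpha+\Lambda^{-1/2})=-\frac12\ln\Lambda+O(1)$ for $\alpha\le\beta/2$. Together with \eqref{zloc}, this proves the upper bound in \eqref{s2}.
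\end{proof}

\section{Proof of Theorems \ref{t:break} and \ref{t:uni}}\label{s:break}

\begin{proof}[Proof of Theorem \ref{t:break}]
The proof has three steps, one for each assertion.

\step{Step 1: Existence and regularity.} In this step constants may depend on $\eps$ and $L$. For $\theta\in H^1_{loc}(\Sigma)$ and $j\in\Z$, let $S_j:=\Sigma\cap\{j<x_2<j+1\}$, and let $N_j$ be an integer closest to the mean of $(\theta-\alpha)/2\pi$ over $S_j$. By the Poincar\'e inequality,
\begin{equation}\label{slab}
\int_{S_j}|\theta-\alpha-2\pi N_j|^2dx+|N_{j+1}-N_j|^2\le C\int_{S_j\cup S_{j+1}}\big(|\nabla\theta|^2+|m-e|^2\big)dx .
\end{equation}
Along a minimizing sequence $\theta_l\in\A_1$, the nonzero jumps $N_{j+1}-N_j$ are therefore bounded in number and size, and they add up to $1$. After passing to a subsequence, they form finitely many groups of bounded diameter whose mutual distances diverge, and the sum $N^i$ of the jumps in the $i$-th group does not depend on $l$.

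Translate the $i$-th group to the origin and subtract a multiple of $2\pi$. By \eqref{slab}, a subsequence then converges weakly in $H^1_{loc}$ to some $\theta^i\in\A_{N^i}$. The energy is a bounded, nonnegative, translation invariant quadratic form in $m-e\in H^1(\Sigma;\R^2)$. The translated limits are asymptotically orthogonal for this form, both to each other and to the remainder. Hence
\[
\sum_iE_\eps(\theta^i)\le\liminf_{l\to\infty}E_\eps(\theta_l)\le L\sigma_{1d}(\alpha).
\]
By \eqref{low2} and \eqref{s1}, for $\eps$ below a universal threshold every configuration with nonzero winding number has energy greater than $\frac12L\sigma_{1d}(\alpha)$. So only one $N^i$ is nonzero. It equals $1$, and the corresponding $\theta^i$ is a minimizer.

Every minimizer solves \eqref{EL} weakly. The operator $\nabla(-\Delta)^{-1/2}\nabla\cdot$ maps $H^{s+1}$ to $H^s$, so the right-hand side of \eqref{EL} is in $L^2$, and $\theta-\alpha-2\pi\zeta\in H^2(\Sigma)$. Since $H^s(\Sigma)$ is an algebra for $s\ge2$, iteration shows that this function lies in every $H^s(\Sigma)$. This proves (i).

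\step{Step 2: Symmetry breaking.} Let $\alpha\le\kappa\Lambda^{-1/4}$ with $\kappa\le1$. The errors in \eqref{s1} and \eqref{s2} are then $O(\Lambda^{-2})$, and the denominators differ by
\[
\ln\frac{\sin^2\alpha+\Lambda^{-1/2}}{\sin^2\alpha+\Lambda^{-1}}\ge\ln\frac1{\kappa^2+\Lambda^{-1/2}} .
\]
If $\kappa$ and then $\eps_0$ are small enough, it follows that $\sigma(\alpha,L)<\sigma_{1d}(\alpha)$. This proves (ii).

\step{Step 3: Shape of the core.} Let $\alpha=0$, let $\theta$ be a minimizer, and choose $R_0>1$ such that $|\theta-2\pi\zeta|<\frac\pi2$ for $|x_2|\ge R_0$. Cutting off $\theta-2\pi\zeta$ in $\{R<|x_2|<R+1\}$ gives regular configurations $\theta_R$ of bounded energy. By Lemma \ref{l:core}, each has a negative core $\gamma_R$. The integral of $\cos\theta_R$ over $\gamma_R$ equals $-L$, so $\gamma_R$ meets $\{|x_2|<R_0\}$. Its length is bounded independently of $R$ by \eqref{low2}. For large $R$ it therefore lies in the region where $\theta_R=\theta$, and it is a negative core of $\theta$.

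Now let $\gamma_-$ be any negative core of $\theta$. By \eqref{s2},
\begin{equation}\label{up0}
\frac{E_\eps(\theta)}L\le\frac{4\pi}{\Lambda-\frac32\ln\Lambda}+\frac C{\Lambda^2}.
\end{equation}
Comparing this with \eqref{low2} for the single core $\gamma_-$, we get $a_-^2/(1+a_-)\le C/\Lambda$, so that $a_-\le C\Lambda^{-1/2}$. This is the last inequality in \eqref{len}. The middle one is \eqref{tube}.

For the first one, apply Lemma \ref{l:low} to $\gamma_-$ with $w=\kappa\Lambda^{-1/2}$, which is admissible if $\eps_0$ is small depending on $\kappa$. Here $M=\Lambda-\frac32\ln\Lambda+\ln(16\pi\kappa)$. Comparison with \eqref{up0} gives
\[
\ln\frac1\kappa\le C\Big(1+\frac{\hat a_-}w\Big),
\]
with $C$ independent of $\kappa$. For $\kappa$ small enough this forces $\hat a_-\ge w$, which completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
In this proof constants may depend on $K$. We test $E^W_\eps$ with the zigzag from the proof of Theorem \ref{t:en}. Since $W\le K|m-e_2|^2$, the bound \eqref{zloc} gives
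\begin{equation}\label{Wup}
\sigma^W(L)\le\frac{4\pi}{\Lambda-\frac32\ln\Lambda}+\frac C{\Lambda^2}.
\end{equation}

For the one-dimensional lower bound, it is enough to consider $\theta=\theta(x_2)$ with energy per unit length at most $5\pi/\Lambda$. Let $A:=\{m_2<0\}$ and $B:=\{m_2<\frac12\}$, viewed as subsets of $\R$. Both have finite positive measure, and
\[
|B\setminus A|\le\frac43\int_\R m_1^2\,ds\le\frac C\Lambda .
\]
For each $s$, the complement of $B$ occupies at least half of the interval $[s-|B|,s+|B|]$. Hence
\[
\frac{5\pi}\Lambda\ge\|m_2-1\|^2_{1/2}=\frac1{2\pi}\int_\R\int_\R\frac{(m_2(s)-m_2(t))^2}{(s-t)^2}\,ds\,dt\ge\frac1{4\pi}\int_A\int_{\R\setminus B}\frac{dt\,ds}{(s-t)^2}\ge\frac{|A|}{4\pi|B|}.
\]
It follows that $|A|\le C|B\setminus A|/\Lambda\le C/\Lambda^2$. Outside $A$ we have $|m-e_2|^2=2(1-m_2)\le2m_1^2$, so
\[
\int_\R W(m)\,ds\ge\frac1{2K}\int_\R|m-e_2|^2ds-\frac C{\Lambda^2}.
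\]
In one dimension, a rescaling of $s$ turns the energy with the factor $1/(2K)$ in front of the bias term into the energy \eqref{E} with parameter $\eps/(2K)$. Therefore \eqref{s1} yields
\[
\sigma^W_{1d}\ge\frac{4\pi}{\Lambda-2\ln\Lambda}-\frac C{\Lambda^2}.
\]
Subtracting \eqref{Wup}, we find $\sigma^W_{1d}-\sigma^W(L)\ge(2\pi\ln\Lambda-C)/\Lambda^2$, and the theorem follows.
\end{proof}

\end{document}
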